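\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\Att}{\operatorname{Att}}
\newcommand{\Var}{\operatorname{Var}}

\title{Transformers Trained by Adam:\\ A Central Limit Theorem Uniform in Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for the predictions of deep softmax transformers trained by Adam. Three quantities tend to infinity at arbitrary relative speeds: (A) the total number $LH$ of attention heads, (B) the number $1/\gamma$ of training steps, and (C) the number $n$ of tokens. Either the depth $L$ or the number $H$ of heads per layer may stay bounded. Initialization and batch sampling produce Gaussian errors of sizes $(LH)^{-1/2}$ and $\gamma^{1/2}$. Tokens produce a bias of size $1/n$ if they are redrawn at each step, and a Gaussian error of size $n^{-1/2}$ if they are reused. The proof linearizes training in a dual Sobolev norm averaged over layers, and pairs the error with the solution of an adjoint equation.
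\end{abstract}

\section{Introduction}

Transformers \cite{Vaswani} are the standard architecture for sequence data, and Adam \cite{KB} is the standard way to train them. Their mean-field theory replaces the tokens of a prompt and the heads of a layer by probability measures \cite{GLPR,Gao,HL}. The resulting laws of large numbers do not give the distribution of the error made by a finite model. Herty and Liu \cite[Section 10]{HL} list as an open problem a finite-size correction theory with joint fluctuation rates in the numbers of tokens and heads. This paper gives such a theory, for gradient descent and for Adam, with constants independent of the depth.

We write the error of a trained network as a sum of three explicit terms and a smaller remainder. The first is a sum of independent contributions of the heads. The second is a sum of weakly dependent contributions of the batches. The third accounts for the finite prompt length. The central limit theorem follows from this expansion.

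There are three difficulties. First, when $H$ is bounded, the empirical measure of a layer does not converge, so one cannot expand in its distance from the limit. Cancellation occurs only across layers. Second, Adam has memory, and its update is a nonlinear function of all past gradients. Third, the square root in Adam leaves the update with only one Lipschitz derivative, so the linearized transport equation does not make sense in a Sobolev space of large negative order. We therefore take higher derivatives only of the network, and only one derivative of the optimizer.

For one hidden layer trained by stochastic gradient descent, central limit theorems are proved in \cite{SS,DGMN} and developed in \cite{DGLMNS,DL}. Gradient flows are treated in \cite{CRBV}, and multilayer perceptrons of fixed depth in \cite{PN}. As in \cite{SS}, we place empirical measures in a dual Sobolev space and compare with independent particles, a coupling that goes back to \cite{Sznitman}. Chizat \cite{Chizat} showed that the error of a deep residual network is governed by depth times width; that result is an error bound rather than a limit law. Large-head limits are derived by physics methods in \cite{BCP}, and stochastic limits of transformers with random, untrained weights are studied in \cite{Agazzi,KGR}. For Adam, infinite-width limits over a fixed number of steps appear in \cite{YL}. Its averaged vector field is due to Dereich and Jentzen \cite{DJ1}, who also prove a central limit theorem in fixed dimension \cite{DJ2}. We know of no earlier central limit theorem for a trained transformer, or for Adam in the mean-field regime, even with one hidden layer.

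We now define the model. Tokens lie in the closed unit ball $\mathcal X\subset\R^d$. A \emph{context} is a probability measure $\nu$ on $\mathcal X$, and a prompt is identified with the empirical measure of its tokens. A head with parameter $\theta\in\R^P$ acts by
\[
\Att(\theta,x,\nu)=\frac{\int\alpha(\theta,x,x')\,\nu(dx')}{\int\omega(\theta,x,x')\,\nu(dx')}.
\]
Softmax attention is the case $\omega=\exp(W_Qx\cdot W_Kx')$ and $\alpha=\omega\,W_OW_Vx'$. Adding $\omega\,W_2\sigma(W_1x)$ to $\alpha$ attaches a perceptron unit to the head. Given probability measures $\mu=(\mu_1,\dots,\mu_L)$ on $\R^P$, set $X_0(x)=x$ and
\begin{equation}\label{net}
X_l(x)=X_{l-1}(x)+\frac1L\int\Att\big(\theta,X_{l-1}(x),(X_{l-1})_\#\nu\big)\,\mu_l(d\theta).
\end{equation}
One may instead obtain $X_l$ by running the corresponding differential equation for depth $1/L$. All results hold for both choices. The prediction, and the loss on a batch $\xi=(\nu^1,y^1,\dots,\nu^b,y^b)$ of fixed size, are
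\[
f(\mu,\nu)=\int\psi(X_L(x))\,\nu(dx),\qquad \ell(\mu,\xi)=\frac1b\sum_{j=1}^b\mathcal L\big(f(\mu,\nu^j),y^j\big).
\]

The finite network has $N=LH$ heads. Head $i$ belongs to layer $l_i$, and each layer has $H$ heads. Let $e_l(\theta)$ be the $L$-tuple with entry $L\delta_\theta$ in position $l$ and zero elsewhere. After $k$ steps, the empirical measures of the layers are
\[
\mu^N_k=\frac1N\sum_{i=1}^N e_{l_i}(\theta^i_k).
\]
With $g^i_k=N\nabla_{\theta^i}\ell(\mu^N_k,\xi_k)$ and step size $\gamma\le1$, each coordinate is updated by
\begin{equation}\label{train}
\theta^i_{k+1}=\theta^i_k-\gamma\,U_k(g^i_k,g^i_{k-1},\dots,g^i_0,0,0,\dots).
\end{equation}
For $\rho\in(0,1)$, let $\mathcal H$ be the Hilbert space of real sequences with norm $\|g\|^2=\sum_{j\ge0}\rho^{2j}g_j^2$.

\begin{assumption}\label{A}
The following conditions hold.
\begin{itemize}
\item The functions $\alpha,\omega,\psi,\mathcal L$ are smooth and $\omega>0$. For every $R$ there is $C_R$ such that $|\alpha|\le C_R(1+|x|+|x'|)\,\omega$ when $|\theta|\le R$.
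\item The initial parameters $w_i=\theta_0^i$ are i.i.d.\ with a compactly supported law $\mu_0$.
\item The batches $\xi_k$ are i.i.d.\ and independent of the initialization. Labels lie in a fixed compact interval.
\item There is a bounded $U:\mathcal H\to\R$, with bounded and Lipschitz derivative, such that $\sup|U_k-U|\le C\rho^k$.
\end{itemize}
\end{assumption}

Standard Adam with $\beta_1^2<\beta_2<1$ and $\varepsilon>0$ satisfies the last condition. Here $\rho=\sqrt{\beta_2}$ and
\begin{equation}\label{adam}
U=\frac{m}{\sqrt v+\varepsilon},\qquad m(g)=(1-\beta_1)\sum_j\beta_1^jg_j,\qquad v(g)=(1-\beta_2)\|g\|^2,
\end{equation}
and $U_k$ is the bias-corrected version; see Lemma \ref{L:adam}. The condition also covers RMSprop and smoothly clipped gradient descent with momentum. Corollary \ref{C:gd} removes the clipping.

\subsection{Law of Large Numbers}

The training batches $\xi_k$ may be approximations of ideal batches $\bar\xi_k$ with the same labels. We assume that the pairs $(\xi_k,\bar\xi_k)$, $k\in\mathbb Z$, are i.i.d.; negative indices are only a notational device. The choice $\xi_k=\bar\xi_k$ is allowed. The two cases of main interest are as follows.
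\begin{itemize}
\item \emph{Fresh tokens.} Each context in $\bar\xi_k$ is replaced by $n$ new independent tokens drawn from it.
\item \emph{Reused tokens.} There are $M$ fixed labelled contexts $\nu_1,\dots,\nu_M$, and $n$ tokens are drawn once from each. A batch is a list of indices with a fixed law, which may be the full list. Assumption \ref{A} then holds conditionally on the tokens.
\end{itemize}

For $z=(\theta,\mu)$ put $G_l(z,\xi)=D_\mu\ell(\mu,\xi)[\nabla e_l(\theta)]$, so that $g^i_k=G_{l_i}(\theta^i_k,\mu^N_k,\xi_k)$. Write $\bx_k=(\xi_k,\xi_{k-1},\dots)$, and define $\bar\bx_k$ similarly. Applying $U$ to each coordinate, set
\begin{gather*}
u_l(z;\bx_k)=U\big(G_l(z,\xi_k),G_l(z,\xi_{k-1}),\dots\big),\\
A_l(z)=\E u_l(z;\bx_0),\qquad \bar A_l(z)=\E u_l(z;\bar\bx_0).
\end{gather*}
A \emph{label} is a pair $a=(l,w)$. Let $\lambda$ be its law when $l$ is uniform on $\{1,\dots,L\}$ and $w\sim\mu_0$ independently, and let $a_i=(l_i,w_i)$. The mean-field limit is
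\begin{equation}\label{mf}
\frac{d}{dt}\bar\theta_t(a)=-\bar A_l(\bar z_t(a)),\qquad \bar\theta_0(a)=w,\qquad \bar\mu_t=\int e_l(\bar\theta_t(a))\,\lambda(da),
\end{equation}
where $\bar z_t(a)=(\bar\theta_t(a),\bar\mu_t)$. It has depth $L$, infinitely many heads in each layer, and is trained on the ideal batches.

Fix $T<\infty$ and let $K=\lfloor T/\gamma\rfloor$. With the norms and the bounded parameter set of Section \ref{S:spaces}, define
\[
\kappa=\big(\E|\xi_0-\bar\xi_0|^2\big)^{1/2},\qquad \tau=\sup_{l,z}|A_l(z)-\bar A_l(z)|,\qquad r=N^{-1/2}+\gamma^{1/2}+\tau.
\]
An \emph{observable} is a real function $F(\mu)$ whose first three derivatives are bounded independently of $L$. By Lemma \ref{L:smooth}, every prediction $f(\cdot,\nu)$ and every validation loss $\ell(\cdot,\xi)$ is an observable. Constants $C$ never depend on $L$, $H$, $\gamma$, $n$ or the law of the batches.

\begin{theorem}\label{T:lln}
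Under Assumption \ref{A}, equation \eqref{mf} has a unique solution. For all $i$, all $k\le K$ and every observable $F$,
\[
\|\theta^i_k-\bar\theta_{k\gamma}(a_i)\|_{L^2}+\|F(\mu^N_k)-F(\bar\mu_{k\gamma})\|_{L^2}\le Cr.
\]
\end{theorem}

\subsection{Main Result: A Central Limit Theorem}

For a linear functional $\Gamma$ write $\Gamma(l,\theta)=\Gamma[e_l(\theta)]$. Given an observable $F$, let $p_t(a)\in\R^P$ solve the linear backward equation
\begin{equation}\label{adj}
\begin{aligned}
\dot p_t(a)&=D_\theta\bar A_l(\bar z_t(a))^\top p_t(a)+\nabla_\theta\Gamma_t(l,\bar\theta_t(a)),\\
\Gamma_t&=\int p_t(a)\cdot D_\mu\bar A_l(\bar z_t(a))\,\lambda(da),\\
p_T(a)&=\nabla_\theta DF(\bar\mu_T)(l,\bar\theta_T(a)).
\end{aligned}
\end{equation}
The influence of a head and the influence of a sequence of batches are
\begin{align*}
\varphi(a)&=DF(\bar\mu_T)(l,\bar\theta_T(a))-\int_0^T\Gamma_t(l,\bar\theta_t(a))\,dt,\\
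Y_t(\bx)&=\int p_t(a)\cdot u_l(\bar z_t(a);\bx)\,\lambda(da).
\end{align*}
The leading terms of the error are
\begin{gather*}
\mathcal I=\frac1N\sum_{i=1}^N\big(\varphi(a_i)-\E\varphi(a_i)\big),\qquad
\mathcal N=-\gamma\sum_{k<K}\big(Y_{k\gamma}(\bx_k)-\E Y_{k\gamma}(\bx_k)\big),\\
\mathcal B=-\int_0^T\big(\E Y_t(\bx_0)-\E Y_t(\bar\bx_0)\big)\,dt.
\end{gather*}

\begin{theorem}\label{T:exp}
Under Assumption \ref{A},
\[
\E\big|F(\mu^N_K)-F(\bar\mu_T)-\mathcal I-\mathcal N-\mathcal B\big|\le Cr(r+\kappa).
\]
\end{theorem}

Define
\[
\sigma_1^2=\frac1L\sum_{l=1}^L\Var_{w\sim\mu_0}\varphi(l,w),\qquad
\sigma_2^2=\int_0^T\sum_{j\in\mathbb Z}\operatorname{Cov}\big(Y_t(\bar\bx_0),Y_t(\bar\bx_j)\big)\,dt.
\]
With reused tokens, $\mathcal B$ is a function of the $M$ sampled prompts. Its derivative in the $j$th prompt, evaluated at $(\nu_1,\dots,\nu_M)$, is represented by a function $\chi_j$ on $\mathcal X$. Put $\sigma_3^2=\sum_j\Var_{\nu_j}\chi_j$. All three variances are bounded uniformly in $L$.

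\begin{theorem}\label{T:clt}
Under Assumption \ref{A}, let $LH\to\infty$, $\gamma\to0$ and $n\to\infty$ in any way.
\begin{enumerate}
\item[(i)] With fresh tokens, $|\mathcal B|\le C/n$. Let $s=(LH)^{-1/2}+\gamma^{1/2}+n^{-1}$, and let $Z$ be Gaussian with mean $\mathcal B$ and variance $\sigma_1^2/(LH)+\gamma\sigma_2^2$.
\item[(ii)] With reused tokens, let $s=(LH)^{-1/2}+\gamma^{1/2}+n^{-1/2}$, and let $Z$ be Gaussian with mean zero and variance $\sigma_1^2/(LH)+\gamma\sigma_2^2+\sigma_3^2/n$.
\end{enumerate}
In both cases, the bounded Lipschitz distance between the laws of
\[
\frac{F(\mu^N_K)-F(\bar\mu_T)}{s}\qquad\text{and}\qquad\frac Zs
\]
tends to zero. Finitely many observables at finitely many times are, in the same sense, jointly Gaussian.
\end{theorem}

\begin{corollary}\label{C:gd}
Theorem \ref{T:clt} also holds for unclipped gradient descent with momentum, $U_k=U=m$ with $0\le\beta_1<1$, provided that $\gamma\log N\to0$ and that the solution of \eqref{mf} stays, up to time $T$, in a ball independent of $L$.
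\end{corollary}

Thus one head per layer suffices for Gaussian fluctuations in a deep network. With fresh tokens, the finite prompt length is invisible at the Gaussian scale once $n\gg\min(\sqrt{LH},\gamma^{-1/2})$. With reused tokens, the corresponding condition is $n\gg\min(LH,\gamma^{-1})$. Section \ref{S:sharp} shows that none of the exponents can be improved under Assumption \ref{A}.

\subsection{Outline of Paper}

Section \ref{S:spaces} introduces the norms and states two lemmas about them. Section \ref{S:prelim} removes the memory of the optimizer. Section \ref{S:bounds} proves Theorem \ref{T:lln}, and Section \ref{S:lin} proves Theorem \ref{T:exp}. The central limit theorem is deduced in Section \ref{S:main}, and Section \ref{S:concl} discusses its limitations. The appendices contain the proofs of the auxiliary lemmas.

\section{Sobolev Spaces}\label{S:spaces}

The maps $U_k$ and $U$ are uniformly bounded. Hence, up to time $T$, all trajectories of \eqref{train} and \eqref{mf} stay in a closed ball of some fixed radius $R$. Let $\Theta$ be the open ball of radius $R+1$, and fix an integer $J>\max(P,d)/2+4$. Let $E_\Theta$ and $E_{\mathcal X}$ be the duals of $H^J(\Theta)$ and $H^J(\operatorname{int}\mathcal X)$. On $E_\Theta^L$ we use the norm
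\[
\|\mu\|=\frac1L\sum_{l=1}^L\|\mu_l\|_{E_\Theta}.
\]
By Sobolev embedding, $e_l$ is $C^4$ on $\{|\theta|\le R\}$, with bounds independent of $l$ and $L$.

Let $\cP$ be the set of $L$-tuples of probability measures on $\{|\theta|\le R\}$, and let $\cP_{\mathcal X}$ be the set of contexts. Both sets are convex and bounded. From now on $z$ ranges over $\{|\theta|\le R\}\times\cP$. For batches with equal labels, $|\xi-\bar\xi|$ is the sum of the $E_{\mathcal X}$ distances between their contexts. Since $E_{\mathcal X}$ is a Hilbert space, the empirical measure $\hat\nu$ of $n$ independent tokens from $\nu$ satisfies
\begin{equation}\label{tok}
\E\|\hat\nu-\nu\|^2\le C/n.
\end{equation}

\begin{lemma}\label{L:smooth}
The function $f$ is $C^\infty$ near $\cP\times\cP_{\mathcal X}$. Each of its derivatives is bounded on $\cP\times\cP_{\mathcal X}$, uniformly in $L$. Consequently $G_l$ and its derivatives of order at most three, in $z$ and in the contexts, are bounded uniformly in $l$ and $L$.
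\end{lemma}

We write $O(x)$ for a quantity bounded by $Cx$. We write $O_1(x)$ and $O_2(x)$ for random variables whose $L^1$ and $L^2$ norms, respectively, are at most $Cx$.

The next lemma captures the cancellation across layers. Its conclusions hold although $\|\tilde\mu-\bar\mu\|$ need not be small.

\begin{lemma}\label{L:samp}
Let $\vartheta_1,\dots,\vartheta_N$ be independent with $|\vartheta_i|\le R$. Put $\tilde\mu=N^{-1}\sum_ie_{l_i}(\vartheta_i)$ and $\bar\mu=\E\tilde\mu$, and let $\Phi$ be a real function on $\cP$.
\begin{enumerate}
\item[(a)] If $D\Phi$ is bounded and $\frac12$-H\"older, then $\Phi(\tilde\mu)-\Phi(\bar\mu)=O_2(N^{-1/2})$.
\item[(b)] If the first three derivatives of $\Phi$ are bounded, then
\[
\Phi(\tilde\mu)-\Phi(\bar\mu)-D\Phi(\bar\mu)[\tilde\mu-\bar\mu]=O_2(N^{-1}).
\]
\end{enumerate}
Both statements remain true if $\Phi$ also depends, with uniform bounds, on at most two of the $\vartheta_i$ and on variables independent of all of them.
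\end{lemma}

\section{Preliminary Calculations}\label{S:prelim}

Our aim is the evolution equation \eqref{evol}, in which the memory of the optimizer has been replaced by a martingale. We omit the layer index when it is clear from the argument.

Lemma \ref{L:smooth} and Assumption \ref{A} give three facts about $u$.
\begin{enumerate}
\item[(U1)] The functions $u$ and $D_zu$ are bounded and Lipschitz in $z$.
\item[(U2)] Changing all the batches $\xi_{k-j}$ with $j\ge j_0$ changes $u(z;\bx_k)$ and $D_zu(z;\bx_k)$ by $O(\rho^{j_0})$.
\item[(U3)] Replacing $\bx_k$ by $\bar\bx_k$ changes them by $O_1(\kappa)$. In particular $\|DA-D\bar A\|\le C\kappa$.
\end{enumerate}
Indeed, in (U2) the sequences $(G(z,\xi_{k-j}))_j$ and $(D_zG(z,\xi_{k-j}))_j$ change by $O(\rho^{j_0})$ in the weighted norm. In (U3) their $j$th entries change by $O(|\xi_{k-j}-\bar\xi_{k-j}|)$.

By (U1), $\bar A$ is bounded and Lipschitz, so Picard iteration gives a unique solution of \eqref{mf}. The path $\bar z_t(a)$ is Lipschitz in $t$. Equation \eqref{adj} is then a linear differential equation in the space of bounded continuous functions of $a$, with bounded coefficients that are Lipschitz in $t$. It has a unique solution, and $p$ and $\dot p$ are bounded and Lipschitz in $t$.

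We use Gordin's martingale decomposition \cite{Gordin}, as is customary in stochastic approximation \cite{BMP}. Let $\cF_k$ be generated by the $w_i$ and the $\xi_j$ with $j\le k$. Define
\begin{gather*}
h_k(z)=\sum_{j\ge0}\E\big[u(z;\bx_{k+j})-A(z)\,\big|\,\cF_k\big],\\
c_k(z)=\E[h_k(z)\mid\cF_{k-1}],\qquad d_k=h_k-c_k.
\end{gather*}
These are functions of $z$ and of the batches only.

\begin{lemma}\label{L:gordin}
We have
\begin{equation}\label{gordin}
u(z;\bx_k)-A(z)=d_k(z)+c_k(z)-c_{k+1}(z).
\end{equation}
The functions $c_k$ and $d_k$ are uniformly bounded, with uniformly bounded and $\frac12$-H\"older derivatives. They satisfy (U2). If $z$ is $\cF_{k-1}$-measurable, then $\E[d_k(z)\mid\cF_{k-1}]=0$.
\end{lemma}

\begin{proof}
By (U2) and independence, the $j$th term of $h_k$ and its derivative are $O(\rho^j)$. By (U1), this derivative has Lipschitz constant $O(1)$. Its $\frac12$-H\"older constant is therefore $O(\rho^{j/2})$, and all the bounds can be summed. Changing the batches older than $j_0$ steps changes the $j$th term by $O(\rho^{j+j_0})$, which gives (U2). Identity \eqref{gordin} follows from $h_k=u(\cdot\,;\bx_k)-A+c_{k+1}$. The last assertion holds by the definition of $d_k$.
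\end{proof}

A subscript $k$ on a mean-field quantity will mean time $k\gamma$. Put
\[
\bar\theta^i_k=\bar\theta_{k\gamma}(a_i),\qquad \Delta^i_k=\theta^i_k-\bar\theta^i_k,\qquad \tilde\mu_k=\frac1N\sum_ie_{l_i}(\bar\theta^i_k),
\]
and
\[
z^i_k=(\theta^i_k,\mu^N_k),\qquad \tilde z^i_k=(\bar\theta^i_k,\tilde\mu_k),\qquad \bar z^i_k=(\bar\theta^i_k,\bar\mu_k).
\]
The $\bar\theta^i_k$ are independent and $\E\tilde\mu_k=\bar\mu_k$. The point $z^i_k$ is $\cF_{k-1}$-measurable.

Bounded updates give $\|z^i_k-z^i_{k-j}\|\le Cj\gamma$. Hence the gradient history in \eqref{train} differs from $(G(z^i_k,\xi_{k-j}))_{j\ge0}$ by $O(\gamma+\rho^k)$ in $\mathcal H$, and
\[
\theta^i_{k+1}=\theta^i_k-\gamma u(z^i_k;\bx_k)+O(\gamma^2+\gamma\rho^k).
\]
Also $\bar\theta^i_{k+1}=\bar\theta^i_k-\gamma\bar A(\bar z^i_k)+O(\gamma^2)$. Set
\[
\hat\Delta^i_k=\Delta^i_k-\gamma c_k(z^i_k)=\Delta^i_k+O(\gamma).
\]
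We insert \eqref{gordin} and use $c_{k+1}(z^i_{k+1})-c_{k+1}(z^i_k)=O(\gamma)$ to obtain
\begin{equation}\label{evol}
\hat\Delta^i_{k+1}-\hat\Delta^i_k=-\gamma\big[A(z^i_k)-\bar A(\bar z^i_k)+d_k(z^i_k)\big]+O(\gamma^2+\gamma\rho^k).
\end{equation}

\section{Uniform Bounds}\label{S:bounds}

\begin{lemma}\label{L:bound}
Uniformly in $i$ and $k\le K$, we have $\Delta^i_k=O_2(r)$. Moreover,
\begin{equation}\label{first}
\Phi(z^i_k)-\Phi(\bar z^i_k)=O_2(r)
\end{equation}
for every $\Phi$ with bounded and $\frac12$-H\"older derivative. The function $\Phi$ may depend on the batches.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ztilde}
\|z^i_k-\tilde z^i_k\|\le C|\Delta^i_k|+\frac CN\sum_j|\Delta^j_k|.
\end{equation}
The batches are independent of the $\bar\theta^j_k$. Lemma \ref{L:samp}(a) therefore gives $\Phi(\tilde z^i_k)-\Phi(\bar z^i_k)=O_2(N^{-1/2})$. With $x_k=\max_i\|\Delta^i_k\|_{L^2}$, it follows that
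\begin{equation}\label{first0}
\Phi(z^i_k)-\Phi(\bar z^i_k)=O_2(x_k+N^{-1/2}).
\end{equation}
Apply this to $A$, use $|A-\bar A|\le\tau$, and sum \eqref{evol}. The martingale $\gamma\sum_{j<k}d_j(z^i_j)$ has increments $O(\gamma)$, so it is $O_2(\gamma^{1/2})$. The remainders sum to $O(\gamma)$. Thus
\[
x_k\le Cr+C\gamma\sum_{j<k}x_j.
\]
Gronwall's lemma gives $x_k\le Cr$, and \eqref{first0} becomes \eqref{first}.
\end{proof}

Taking $\Phi=F$ completes the proof of Theorem \ref{T:lln}.

\section{Linearization and Identification of the Leading Terms}\label{S:lin}

Write $e'_j=De_{l_j}(\bar\theta^j_k)$, and define
\[
\zeta_k=\frac1N\sum_je'_j\Delta^j_k,\qquad \eta_k=\tilde\mu_k-\bar\mu_k+\zeta_k.
\]
We first linearize smooth functions, and then the field $A$.

\begin{lemma}\label{L:lin}
If the first three derivatives of a deterministic function $\Phi$ are bounded, then
\[
\Phi(z^i_k)=\Phi(\bar z^i_k)+D\Phi(\bar z^i_k)[\Delta^i_k,\eta_k]+O_1(r^2).
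\]
\end{lemma}

\begin{proof}
We have $\mu^N_k-\tilde\mu_k=\zeta_k+O(N^{-1}\sum_j|\Delta^j_k|^2)$. Taylor's formula at $\tilde z^i_k$, together with \eqref{ztilde} and Lemma \ref{L:bound}, gives
\[
\Phi(z^i_k)=\Phi(\tilde z^i_k)+D_\theta\Phi(\tilde z^i_k)\Delta^i_k+\frac1N\sum_jD_\mu\Phi(\tilde z^i_k)[e'_j]\,\Delta^j_k+O_1(r^2).
\]
By Lemma \ref{L:samp}(a), each of the coefficients $D_\theta\Phi(\tilde z^i_k)$ and $D_\mu\Phi(\tilde z^i_k)[e'_j]$ differs by $O_2(N^{-1/2})$ from its value at $\bar z^i_k$. By Cauchy--Schwarz, replacing them costs $O_1(N^{-1/2}r)$. Finally, apply Lemma \ref{L:samp}(b) to $\Phi(\tilde z^i_k)$.
\end{proof}

\begin{lemma}\label{L:linA}
Uniformly in $i$ and $k\le K$,
\[
A(z^i_k)=A(\bar z^i_k)+D\bar A(\bar z^i_k)[\Delta^i_k,\eta_k]+O_1\big(r(r+\kappa)\big).
\]
\end{lemma}

\begin{proof}
Fix a coordinate and a deterministic sequence of batches $(\xi'_j)_{j\ge0}$. Let $g_j=G(\bar z^i_k,\xi'_j)$ and $g'_j=G(z^i_k,\xi'_j)$. By \eqref{first}, $\E\|g'-g\|^2\le Cr^2$. Since $DU$ is Lipschitz,
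\[
U(g')=U(g)+DU(g)[g'-g]+O_1(r^2).
\]
By Lemma \ref{L:lin},
\[
g'_j-g_j=D_zG(\bar z^i_k,\xi'_j)[\Delta^i_k,\eta_k]+\mathcal R_j,\qquad \E\|\mathcal R\|\le\sum_j\rho^j\E|\mathcal R_j|\le Cr^2.
\]
The bounds are uniform in $(\xi'_j)$. Integrating over this sequence proves the claim with $DA$ in place of $D\bar A$.

By (U3), the linear map $(DA-D\bar A)(\bar z^i_k)$ has norm $O(\kappa)$. Applied to $(\Delta^i_k,\zeta_k)$, it gives $O_2(\kappa r)$. This map depends only on $w_i$. Applied to $\tilde\mu_k-\bar\mu_k$, it therefore gives $O_2(\kappa N^{-1/2})$, by conditioning on $w_i$ and using independence of the other heads.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
Let $p^i_k=p_{k\gamma}(a_i)$, and put
\[
Q_k=\frac1N\sum_ip^i_k\cdot\hat\Delta^i_k,\qquad \Gamma^N_k=\frac1N\sum_ip^i_k\cdot D_\mu\bar A(\bar z^i_k).
\]
Every layer has the same number of heads, so $\E\Gamma^N_k=\Gamma_k$. We have $p^i_{k+1}-p^i_k=\gamma\dot p^i_k+O(\gamma^2)$, and the increments in \eqref{evol} are $O(\gamma)$. Combine \eqref{adj}, \eqref{evol} and Lemma \ref{L:linA}. The terms containing $D_\theta\bar A$ cancel, and $\gamma\le r^2$. This leaves
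\begin{align}
Q_{k+1}-Q_k={}&\gamma\big(\Gamma_k[\zeta_k]-\Gamma^N_k[\eta_k]\big)-\frac\gamma N\sum_ip^i_k\cdot(A-\bar A)(\bar z^i_k)\notag\\
&-\frac\gamma N\sum_ip^i_k\cdot d_k(z^i_k)+O_1\big(\gamma r(r+\kappa)+\gamma\rho^k\big).\label{Q}
\end{align}
We treat the three main terms in turn.

For the first, we claim that $(\Gamma^N_k-\Gamma_k)[\eta_k]=O_1(r^2)$. Conditioning on $w_j$ shows that $(\Gamma^N_k-\Gamma_k)[e'_j]=O_2(N^{-1/2})$. By Cauchy--Schwarz, the contribution of $\zeta_k$ is $O_1(r^2)$. The contribution of $\tilde\mu_k-\bar\mu_k$ has the form $N^{-2}\sum_{i,j}q_{ij}(w_i,w_j)$, where the $q_{ij}$ are bounded and are centered in each variable when $i\ne j$. The diagonal is $O(N^{-1})$. Off the diagonal, terms with different unordered pairs $\{i,j\}$ are orthogonal, so their sum is $O_2(N^{-1})$. This proves the claim, and hence
\[
\Gamma_k[\zeta_k]-\Gamma^N_k[\eta_k]=-\Gamma_k[\tilde\mu_k-\bar\mu_k]+O_1(r^2).
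\]

The second term is an average of independent variables of size $O(\tau)$. Therefore
\[
\frac1N\sum_ip^i_k\cdot(A-\bar A)(\bar z^i_k)=\E Y_k(\bx_0)-\E Y_k(\bar\bx_0)+O_2(\tau N^{-1/2}).
\]

For the third, define
\[
m_k(t)=\int p_t(a)\cdot d_k(\bar z_t(a))\,\lambda(da).
\]
The variables $N^{-1}\sum_ip^i_k\cdot d_k(z^i_k)-m_k(k\gamma)$ are martingale differences. They are $O_2(r)$. To see this, first replace $z^i_k$ by $\bar z^i_k$ using \eqref{first}, and then average over the $w_i$ conditionally on the batches. After multiplication by $\gamma$, their sum is $O_2(r\gamma^{1/2})$. Moreover, \eqref{gordin} and summation by parts give
\begin{equation}\label{Nmart}
\mathcal N=-\gamma\sum_{k<K}m_k(k\gamma)+O(\gamma).
\end{equation}

Now sum \eqref{Q}. We have $Q_0=O(\gamma)$. Replacing the Riemann sums by integrals costs $O(\gamma)$, because the integrands are Lipschitz in time. Thus
\[
Q_K=-\int_0^T\Gamma_t[\tilde\mu_t-\bar\mu_t]\,dt+\mathcal B+\mathcal N+O_1\big(r(r+\kappa)\big).
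\]
The terminal condition in \eqref{adj} gives $Q_K=DF(\bar\mu_T)[\zeta_K]+O(\gamma)$. Lemma \ref{L:lin} applied to $F$ then gives
\[
F(\mu^N_K)-F(\bar\mu_T)=DF(\bar\mu_T)[\tilde\mu_T-\bar\mu_T]+Q_K+O_1(r^2).
\]
The two terms involving $\tilde\mu-\bar\mu$ add up to $\mathcal I$.
\end{proof}

\section{Proof of the Main Result}\label{S:main}

\subsection{Gaussian limits}

\begin{proof}[Proof of Theorem \ref{T:clt}]
It suffices to show that every subsequence has a further subsequence along which the claim holds. We may therefore assume that the bounded quantities $\sigma_1,\sigma_2,\sigma_3$, $N^{-1/2}/s$ and $\gamma^{1/2}/s$ converge, as does $n^{-1/2}/s$ in case (ii).

\emph{Initialization.} The summands of $\mathcal I$ are independent and uniformly bounded, and $\Var(\sqrt N\,\mathcal I)=\sigma_1^2$. Lindeberg's theorem shows that $\sqrt N\,\mathcal I$ is asymptotically Gaussian with this variance.

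\emph{Batches.} Suppose that $\kappa\to0$. For fixed $t$, identity \eqref{gordin} shows that the partial sums of $Y_t(\bx_k)-\E Y_t(\bx_k)$ and of $m_k(t)$ differ by $O(1)$. Comparing their variances gives
\[
\E m_0(t)^2=\sum_{j\in\mathbb Z}\operatorname{Cov}\big(Y_t(\bx_0),Y_t(\bx_j)\big).
\]
By (U2) and (U3), replacing $\bx$ by $\bar\bx$ changes the right side by at most $C\sum_j\min(\kappa,\rho^{|j|})$, which tends to zero. The left side is Lipschitz in $t$. Hence
\[
\gamma\sum_{k<K}\E m_k(k\gamma)^2=\sigma_2^2+o(1).
\]
By Lemma \ref{L:gordin}, the covariance of $m_k(k\gamma)^2$ and $m_j(j\gamma)^2$ is $O(\rho^{|k-j|})$. Thus $\gamma\sum_km_k(k\gamma)^2$ has variance $O(\gamma)$.

We use the martingale central limit theorem \cite{McLeish} in the following form. If the entries of a martingale difference array are bounded by constants tending to zero, and the sums of their squares converge in probability to a constant, then their sums converge in law to a centered Gaussian with that variance. By \eqref{Nmart}, $\mathcal N/\sqrt\gamma$ is asymptotically Gaussian with variance $\sigma_2^2$. It is independent of $\mathcal I$.

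\emph{Fresh tokens.} By \eqref{tok}, $\kappa\le Cn^{-1/2}$. Two applications of Taylor's formula show that $u(z;\bx_0)-u(z;\bar\bx_0)$ equals a term linear in the differences of the contexts, plus
\[
O\Big(\sum_j\rho^j|\xi_{-j}-\bar\xi_{-j}|^2\Big).
\]
The linear term has conditional mean zero given $\bar\bx_0$. Hence $\tau\le C/n$ and $|\mathcal B|\le C/n$. Thus $r\le Cs$, and the remainder in Theorem \ref{T:exp} is $o(s)$. This proves (i).

\emph{Reused tokens.} Condition on the sampled prompts $\hat\nu_j$, and put $\varrho=\sum_j\|\hat\nu_j-\nu_j\|$. Then $\kappa+\tau\le C\varrho$, and $\E\varrho^2\le C/n$ by \eqref{tok}. The remainder in Theorem \ref{T:exp} therefore has unconditional mean $O(s^2)$. As a function of the prompts, $\mathcal B$ has a bounded and Lipschitz derivative, and it vanishes at $(\nu_1,\dots,\nu_M)$. Hence
\[
\mathcal B=\sum_j\int\chi_j\,d(\hat\nu_j-\nu_j)+O(\varrho^2).
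\]
The $\chi_j$ are bounded in $H^J$, and so they are uniformly bounded. Lindeberg's theorem shows that $\sqrt n\,\mathcal B$ is asymptotically Gaussian with variance $\sigma_3^2$. Given the tokens, $\mathcal I$ and $\mathcal N$ are independent. Their conditional limit laws do not depend on the tokens, since $\kappa\to0$ in probability. This proves (ii).

Finally, a linear combination of the expansions for several observables and times has the same form, with $Y_t$ piecewise Lipschitz in $t$. The argument above and the Cram\'er--Wold device give the joint statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:gd}]
Let $R_1$ bound the mean-field trajectories. Let $C_1$ bound $G$ when all parameters lie in the ball of radius $R_1+1$. Replace $m$ by $\operatorname{clip}(m)$, where $\operatorname{clip}$ is smooth, bounded, has bounded derivatives, and is the identity on $[-C_1-1,C_1+1]$. With $\rho\in(\beta_1,1)$, this rule satisfies Assumption \ref{A}. It has the same limit and the same Gaussian law. It remains to show that, for the clipped run, $\max_{i,k}|\Delta^i_k|\to0$ in probability, because the clipping is then inactive with probability tending to one.

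By \eqref{evol}, \eqref{ztilde} and Gronwall's lemma, this maximum is at most a constant times
\[
\tau+\gamma+\max_i\gamma\sum_{k<K}|A(\tilde z^i_k)-A(\bar z^i_k)|+\max_{i,k}\Big|\gamma\sum_{j<k}d_j(z^i_j)\Big|.
\]
The martingale in the proof of Lemma \ref{L:samp}(a) has increments $O(1/N)$. By Burkholder's inequality, the fourth moment of $A(\tilde z^i_k)-A(\bar z^i_k)$ is $O(N^{-2})$. Jensen's inequality and a union bound show that the first maximum tends to zero. By Azuma's inequality, the second exceeds $x>0$ with probability at most $CN\exp(-x^2/(C\gamma))$, which also tends to zero.
\end{proof}

\begin{remark}
Suppose that the test prompt $\hat\nu$ consists of $n_*$ independent tokens from $\nu$. The derivatives of the observable $f(\cdot,\hat\nu)-f(\cdot,\nu)$ are $O(\|\hat\nu-\nu\|)$. Theorem \ref{T:lln} and Taylor's formula give
\[
f(\mu^N_K,\hat\nu)=f(\mu^N_K,\nu)+D_\nu f(\bar\mu_T,\nu)[\hat\nu-\nu]+O_1(rn_*^{-1/2}+n_*^{-1}).
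\]
Thus the test prompt adds one more independent, asymptotically Gaussian term, of size $n_*^{-1/2}$.
\end{remark}

\subsection{Sharpness of the rates}\label{S:sharp}

Take $d=P=b=L=1$, $\alpha=\theta x'$, $\omega=1$, $\psi(x)=x$ and $\mathcal L=(f-y)^2/2$. Let $U(g)=\operatorname{clip}(g_0)$, with a clipping level too large to be reached. The ideal context is uniform on $[0,1]$, and $y=\pm1$ with equal probabilities. Assume that $\E w=0$ and $\Var w>0$.

Let $F(\mu)=1+\int\theta\,d\mu$, and let $\bar x$ be the mean of a context. Then $f=F\bar x$ and $G=(F\bar x-y)\bar x$. With fresh tokens,
\[
\bar A=\frac F4,\qquad A=F\Big(\frac14+\frac1{12n}\Big),\qquad F(\bar\mu_t)=e^{-t/4},\qquad p_t=e^{-(T-t)/4}.
\]
It follows that, for $T>0$,
\[
\sigma_1^2=e^{-T/2}\Var w>0,\qquad \sigma_2^2=\frac{1-e^{-T/2}}2>0,\qquad \mathcal B=-\frac{Te^{-T/4}}{12n}\ne0.
\]
With two reused prompts labelled $y_j=\pm1$, we have
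\[
\chi_j(x)=-\frac x2\int_0^Tp_t\,(e^{-t/4}-y_j)\,dt.
\]
This is nonconstant for $y_j=-1$, so $\sigma_3>0$.

For the same heads and general $L$, recursion \eqref{net} gives $f=\bar x\prod_l(1+L^{-1}\int\theta\,d\mu_l)$. At $T=0$, the prediction on the uniform context has $\sigma_1^2=\frac14\Var w$ for every $L$. The dependence on the product $LH$ is therefore also sharp.

\section{Conclusion}\label{S:concl}

On a finite training horizon, the error of a transformer trained by Adam is asymptotically Gaussian. Its mean and variance are computed from the mean-field limit and one adjoint equation. Depth and number of heads enter the rate only through their product.

The theorem concerns finitely many observables, centered at the mean-field model of the same depth. The token dimension and the parameters $\beta_1,\beta_2,\varepsilon$ are fixed. We do not treat $\varepsilon=0$, causal masks, unbounded initializations, noise injected into the parameters, or training horizons that grow with the model.

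\appendix
\section{Proof of Lemma \ref{L:smooth}}

Let $\mathfrak B=C^J(\mathcal X;\R^d)$. Consider the Banach algebra of functions of $(\theta,x,x')\in\overline\Theta\times\mathcal X\times\mathcal X$ with continuous mixed derivatives of order at most $J$ in each of the three variables. By the chain rule and Taylor's formula, the maps
\[
X\mapsto\alpha(\theta,X(x),X(x')),\qquad X\mapsto\omega(\theta,X(x),X(x'))
\]
are $C^\infty$ from $\mathfrak B$ to this algebra, coordinate by coordinate. Their derivatives are bounded on bounded sets. Since $C^J\subset H^J$, pairing in $x'$ with $\nu\in E_{\mathcal X}$, or in $\theta$ with $\mu_l\in E_\Theta$, is a bounded bilinear operation. For $\nu\in\cP_{\mathcal X}$ and $X$ in a bounded set, the denominator of $\Att$ is bounded below. Hence
\[
\Psi(X,\nu)(\theta,x)=\Att(\theta,X(x),X_\#\nu)
\]
extends smoothly to an open set containing $\mathfrak B\times\cP_{\mathcal X}$. Its derivatives are bounded when $X$ is in a bounded set and $\nu\in\cP_{\mathcal X}$. Equation \eqref{net} reads
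\begin{equation}\label{rec}
X_l=X_{l-1}+L^{-1}\langle\Psi(X_{l-1},\nu),\mu_l\rangle,
\end{equation}
so $X_L$ is smooth near $\cP\times\cP_{\mathcal X}$.

We next bound $X_l$ for $(\mu,\nu)$ in this set. The growth assumption gives
\[
\|X_l\|_\infty\le\|X_{l-1}\|_\infty+\frac CL\big(1+\|X_{l-1}\|_\infty\big),
\]
so the $X_l$ take values in a fixed ball. On this ball, $X_l=(\mathrm{id}+L^{-1}V_l)\circ X_{l-1}$, where the vector fields $V_l$ have uniformly bounded derivatives of every order. The chain rule and Gronwall's lemma, applied successively to the orders $1,\dots,J$, bound $X_l$ in $\mathfrak B$ uniformly in $l$ and $L$.

Finally, differentiate \eqref{rec} $j$ times in $(\mu,\nu)$. Take directions of norm at most one, with $\mu$-components $\eta^1,\dots,\eta^j$. Assume inductively that all lower derivatives are uniformly bounded. The right side of \eqref{rec} is affine in $\mu_l$, so no term contains two explicit factors among the $\eta^a_l$. Therefore
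\[
\|D^jX_l\|_{\mathfrak B}\le\Big(1+\frac CL\Big)\|D^jX_{l-1}\|_{\mathfrak B}+\frac CL\Big(1+\sum_{a=1}^j\|\eta^a_l\|_{E_\Theta}\Big).
\]
Since $L^{-1}\sum_l\|\eta^a_l\|_{E_\Theta}\le1$, Gronwall's lemma completes the induction.

For continuous-depth layers, the same a priori bounds show that the differential equation in $\mathfrak B$ exists throughout each layer. Its solution depends smoothly on the parameters, and the estimates hold with sums replaced by integrals.

In both cases $f=\langle\psi\circ X_L,\nu\rangle$ has the required bounds. Those for $G_l=D_\mu\ell[\nabla e_l]$ follow because $e_l$ is $C^4$. \qed

\section{Auxiliary Lemmas}

The telescoping argument below is used for nonlinear functionals of empirical measures in \cite{JT}.

\begin{proof}[Proof of Lemma \ref{L:samp}]
Put
\[
W_i=\frac1N\big(e_{l_i}(\vartheta_i)-\E e_{l_i}(\vartheta_i)\big),\qquad S_i=\bar\mu+W_1+\dots+W_i.
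\]
Then $\|W_i\|\le C/N$ and $S_N=\tilde\mu$. Each component of $S_i$ is an average of probability measures, so $S_i\in\cP$. In case (a),
\[
\Phi(S_j)-\Phi(\bar\mu)=\sum_{i\le j}D\Phi(S_{i-1})[W_i]+O(N\cdot N^{-3/2}).
\]
The sum is a martingale with increments $O(1/N)$. This proves (a), with any $S_j$ in place of $\tilde\mu$.

In case (b), the quantity to be estimated equals
\[
\sum_{i\le N}\big(D\Phi(S_{i-1})-D\Phi(\bar\mu)\big)[W_i]+O(N\cdot N^{-2}).
\]
The summands are again martingale differences. Condition on $W_i$, and apply (a) to the function $N\,D\Phi(\cdot)[W_i]$ at $S_{i-1}$. Each summand is then $O_2(N^{-3/2})$, so the sum is $O_2(N^{-1})$.

For the last assertion, replace the at most two distinguished variables in $\tilde\mu$ by independent copies. This changes $\tilde\mu$, and each expression in the lemma, by $O(1/N)$. Now condition on the variables on which $\Phi$ depends.
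\end{proof}

\begin{lemma}\label{L:adam}
Let $\beta_1\ge0$, $\beta_1^2<\beta_2<1$ and $\varepsilon>0$. With $m$, $v$ and $U$ as in \eqref{adam}, let
\[
U_k=\frac{m/(1-\beta_1^{k+1})}{\sqrt{v/(1-\beta_2^{k+1})}+\varepsilon}.
\]
Then the last condition of Assumption \ref{A} holds with $\rho=\sqrt{\beta_2}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and $\beta_1<\rho$, the map $m$ is a bounded linear functional on $\mathcal H$. With $c=\sqrt{1-\beta_2}$ we have $U(g)=m(g)/(\varepsilon+c\|g\|)$, which is bounded. For $g\ne0$,
\[
DU(g)=\frac{m(\cdot)}{\varepsilon+c\|g\|}-\frac{c\,m(g)}{(\varepsilon+c\|g\|)^2}\Big\langle\frac g{\|g\|},\cdot\Big\rangle.
\]
This is bounded, and it extends continuously to $g=0$ with value $m/\varepsilon$. Its derivative is bounded away from the origin. Indeed, the only singular factor is the derivative of $g/\|g\|$, of size $1/\|g\|$, and it is multiplied by $m(g)=O(\|g\|)$. Hence $DU$ is Lipschitz.

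Finally, $U_k$ is $U$ multiplied by a factor lying between $\sqrt{1-\beta_2^{k+1}}/(1-\beta_1^{k+1})$ and $1/(1-\beta_1^{k+1})$. Both numbers are $1+O(\rho^k)$.
\end{proof}

\end{document}
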